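\documentclass[onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{\Large Temperatures and Entropies Allowed by the Thermodynamical
Laws on the Event Horizon of a Dark Energy Filled Universe}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider a flat FRW universe filled with dark energy of arbitrary
equation of state and bounded by its event horizon, of radius $R_E$.
The entropy of the fluid is given by the Gibbs law. For an arbitrary
positive temperature $T(R_E,H)$ we find the necessary and sufficient
condition for some horizon entropy to obey the generalized second law
for every equation of state. This entropy is unique and is given
explicitly. For $T=(HR_E)^m/(2\pi R_E)$ the condition is $m\ge3$. Hence
no local entropy restores the law at the Hawking, Gibbons--Hawking or
modified Hawking temperature, while at $m=3$ the law singles out the
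entropy of the apparent horizon. The threshold is unchanged if phantom
energy is excluded and the entropy has its usual de Sitter value. A
criterion is also obtained for temperatures containing derivatives of
$H$. In a given universe, the first and second laws can hold together at
some positive temperature if and only if the phantom divide is never
crossed. Three well known parametrizations are treated analytically, and
two earlier graphical conclusions about them are corrected.
\end{abstract}

\maketitle

\section{\normalsize\bf{Introduction}}

The expansion of the universe is accelerating [1]. In Einstein gravity
this requires dark energy, whose equation of state $p=w\rho$ may vary
with redshift and may enter the phantom range $w<-1$ [2]. Recent data
have renewed the interest in a varying $w$ [3]. If the acceleration
persists, a comoving observer has an event horizon of radius $R_E$, which
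in general differs from the apparent horizon of radius $R_A=1/H$.\\

Black hole and de Sitter horizons carry a temperature and an entropy [4].
On the apparent horizon of a flat FRW universe, the choice
$T=1/(2\pi R_A)$, $S_A=\pi R_A^2$ satisfies the first law and the
generalized second law (GSL) for every $w$ [5, 6]. Wang, Gong and Abdalla
[6] found that the analogous choice $T=1/(2\pi R_E)$, $S_E=\pi R_E^2$
fails on the event horizon. Bhattacharya and Debnath [7] tested this
choice graphically for three parametrizations of $w(z)$ at selected
parameter values. They reported that the first law fails in all three,
that the GSL fails in two, and that it may hold at late times in the
third.

Many repairs have been proposed. Temperatures proportional to $H/2\pi$
were studied in [8--10], and conditions for the GSL with the area entropy
were given in [10, 11]. Mazumder and Chakraborty [12] assumed the first
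law and deduced the GSL under conditions on $\rho+p$ and on the horizon
radii. Chakraborty introduced the modified Hawking temperature
$H^2R_E/2\pi$ [13]. He later used the first law to define either a
history dependent entropy or the temperature
$-H\dot HR_E^2/(2\pi\dot R_E)$ [14]. The latter was extended in [15], and
was recently derived for arbitrary spheres by Gong, Wang and Zhang [16].
With it both laws hold formally for any fluid [14], but it need be
neither finite nor positive. These works examine particular prescriptions.
As far as we know, it has not been determined which prescriptions can
work.\\

In this work we leave the equation of state, the temperature and the
horizon entropy all free. Our main result (Theorem 1) characterizes the
temperatures $T(R_E,H)$ for which some entropy obeys the GSL in every
universe, and shows that the GSL then determines that entropy. Theorem 2
solves the corresponding existence problem without phantom energy, and
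Theorem 3 deals with temperatures that contain derivatives of $H$.
Theorem 4 characterizes the universes in which both laws can hold. We
then return to the three models of [7]. Two ideas are borrowed from other
fields: the Coleman--Noll method of restricting an entropy by varying the
highest derivative [17], and the cycle and frequency tests for
dissipative systems described by Willems [18].

\section{\normalsize\bf{Validity of the Laws of Thermodynamics for
General Temperature and Entropy}}

With $G=c=\hbar=k_B=1$, the field equations of the flat FRW universe are
\begin{equation}\label{fe}
H^2=\frac{8\pi\rho}{3},\qquad \dot H=-4\pi(\rho+p),
\end{equation}
where $\rho$ and $p=w\rho$ refer to the total fluid. By a {\it universe}
we mean a smooth solution with $H>0$ in which $a\to\infty$ in the future
and
\begin{equation}\label{RE}
R\equiv R_E=a\int_a^\infty\frac{da}{a^2H}
\end{equation}
is finite. A prime denotes $d/dN$, where $N=\ln a$. We put
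\begin{equation}
u=HR=\frac{R_E}{R_A},\qquad
\epsilon=-\frac{\dot H}{H^2}=\frac32(1+w).
\end{equation}
Differentiating (\ref{RE}) gives
\begin{equation}\label{kin}
\dot R=u-1,\qquad u'=u-1-\epsilon u .
\end{equation}
Eq.~(\ref{RE}) also gives the known facts [8, 10] that $u\ge1$ if
$w\ge-1$ at all times, and $u\le1$ if $w\le-1$ at all times. In de Sitter
space $u=1$ and $\epsilon=0$.\\

As in [6, 7], the entropy $S_I$ of the fluid in the volume
$V=\frac43\pi R^3$ is defined by the Gibbs law $TdS_I=d(\rho V)+pdV$.
Using $\dot\rho=-3H(\rho+p)$ and (\ref{kin}), we get
\begin{equation}\label{gibbs}
T\dot S_I=(\rho+p)(\dot V-3HV)=-4\pi R^2(\rho+p)=R^2\dot H .
\end{equation}
If $S$ is the horizon entropy, the GSL and the first law read
\begin{equation}\label{gsl}
\dot S+\dot S_I\ge0,
\end{equation}
\begin{equation}\label{first}
T\dot S=4\pi R^3H(\rho+p)=-HR^3\dot H .
\end{equation}
Only the temperature of the fluid enters (\ref{gsl}). In (\ref{first})
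the horizon is assumed to share this temperature. We always require
$T>0$.

A {\it local entropy} is any $C^1$ function
$S(R,H,\dot H,\dots,d^qH/dt^q)$ with $q$ finite. Examples are all smooth
functions of the area, such as logarithmic and power law corrections to
$S_E$. A local entropy is {\it normalized} if it equals $\pi/H^2$ in
every de Sitter space. It is {\it admissible} for a given temperature if
(\ref{gsl}) holds at every instant of every universe.\\

Although $R$ depends on the whole future, its history can be prescribed.
Let $R(t)$, $-\infty<t<\infty$, be any smooth function with $\dot R>-1$
and with values in a compact subset of $(0,\infty)$. Put
\begin{equation}\label{real}
a=R\exp\int_0^t\frac{dt}{R},\qquad\text{so that}\qquad
H=\frac{1+\dot R}{R}>0 .
\end{equation}
Then $a\to\infty$, $R/a\to0$ and $d(R/a)/dt=-1/a$. Hence $R$ is the
radius of the event horizon, and (\ref{fe}) defines the required $w(z)$.
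Since $d^jH/dt^j$ equals $R^{-1}d^{j+1}R/dt^{j+1}$ plus terms with fewer
derivatives, the values of $R>0$, $H>0$ and any finite number of
derivatives of $H$ can be chosen independently at a given instant. We
call the universe (\ref{real}) a {\it cycle} if $R$ equals one and the
same constant outside a bounded time interval. A cycle begins and ends in
the same de Sitter space.\\

$\bullet$ {\bf The GSL for an arbitrary temperature $T(R,H)$:}\\

Let $T(R,H)$ be a positive $C^1$ function and put $W=R^2/T$, so that
$\dot S_I=W\dot H$. Define
\begin{equation}\label{ST}
S_T(R,H)=\int_1^R\frac{W(r,1/r)}{r^2}\,dr-\int_{1/R}^{H}W(R,h)\,dh .
\end{equation}
In the $R$ derivative, the first term cancels against the contribution of
the lower limit $1/R$. Thus
\begin{equation}\label{Phi}
\frac{\partial S_T}{\partial H}=-W,\qquad
\frac{\partial S_T}{\partial R}=\Phi(R,H)\equiv
-\int_{1/R}^{H}\frac{\partial W}{\partial R}(R,h)\,dh ,
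\end{equation}
and in every universe
\begin{equation}\label{id}
\dot S_T+\dot S_I=\Phi\,\dot R=(HR-1)\,\Phi(R,H).
\end{equation}
So $S_T$ is admissible provided that
\begin{equation}\label{crit}
(HR-1)\int_{1/R}^{H}\frac{\partial W}{\partial R}(R,h)\,dh\le0
\qquad\text{for all }R,H>0 .
\end{equation}

Suppose next that (\ref{crit}) fails. The function
$\phi(R,v)=\Phi(R,(1+v)/R)$ is continuous for $v>-1$, and $\phi(R,0)=0$.
There are a number $v_0>-1$, $v_0\ne0$, a compact interval $J$ of length
$\ell>0$ and a constant $\gamma>0$ such that
\[
{\rm sgn}(v_0)\,\phi(R,v_0)\le-\gamma\qquad\text{for }R\in J .
\]
Let $M$ bound $|\phi|$ for $R\in J$ and $v$ between $0$ and $v_0$. For
small $\eta>0$ we build a cycle by taking $\dot R$ to be a sum of two
smooth bump functions. First, $R$ starts from rest and crosses $J$ with
$\dot R$ between $0$ and $v_0$, and with $\dot R=v_0$ except on a part of
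$J$ of length at most $\eta$. Then it returns monotonically to its
starting point with $|\dot R|\le\eta$. Since $S_T$ regains its initial
value, (\ref{id}) gives
\begin{equation}
\Delta S_I=\int\phi(R,\dot R)\,\dot R\,dt\le
-\gamma(\ell-\eta)+M\eta+\ell\max_{R\in J,\,|v|\le\eta}|\phi(R,v)| .
\end{equation}
This is negative for small $\eta$. Every local entropy regains its
initial value in a cycle, so none is admissible. If the cycle is repeated
periodically, then $S_I\to-\infty$. In that universe the GSL fails for
every horizon entropy that stays bounded above, local or not.

Finally, let $S$ be any admissible local entropy. If $q\ge1$, the freely
adjustable quantity $d^{q+1}H/dt^{q+1}$ enters $\dot S+\dot S_I$
linearly, so its coefficient must vanish. Thus $S$ does not depend on
$d^qH/dt^q$. Repeating this step gives $S=S(R,H)$, and (\ref{gsl})
becomes
\begin{equation}
(HR-1)\frac{\partial S}{\partial R}
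+\left(\frac{\partial S}{\partial H}+W\right)\dot H\ge0 .
\end{equation}
As $\dot H$ is arbitrary, $\partial S/\partial H=-W$, that is,
$S=S_T+f(R)$. What remains is $(HR-1)(\Phi+df/dR)\ge0$. Let $H$ tend to
$1/R$ from above and from below. Since $\Phi\to0$, we get $df/dR=0$. We
have proved the following result.\\

{\bf Theorem 1.} {\it For a positive $C^1$ temperature $T(R,H)$ the
following are equivalent: (i) an admissible local entropy exists;
(ii) $\Delta S_I\ge0$ in every cycle; (iii) inequality (\ref{crit}) holds
with $W=R^2/T$. In that case $S_T$ is the only admissible local entropy,
up to an additive constant.}\\

Consider the family
\begin{equation}\label{Tm}
T_m=\frac{(HR)^m}{2\pi R}.
\end{equation}
It contains the Hawking temperature of [6, 7] ($m=0$), the
Gibbons--Hawking temperature $H/2\pi$ ($m=1$) and the modified Hawking
temperature of [13] ($m=2$). Here $W=2\pi R^{3-m}H^{-m}$. Up to a
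constant, (\ref{ST}) gives the normalized entropy
\begin{equation}\label{Sm}
S_m=\pi R^2\,[1-2\Gamma_m(u)],\qquad \Gamma_m(u)=\int_1^uv^{-m}dv,
\end{equation}
and (\ref{id}) becomes
\begin{equation}\label{prod}
\dot S_m+\dot S_I=2\pi(m-3)\,R\,(u-1)\,\Gamma_m(u).
\end{equation}
The product $(u-1)\Gamma_m(u)$ is positive for $u\ne1$. Therefore {\it an
admissible local entropy exists for $T_m$ if and only if $m\ge3$}. There
are three cases.

(a) For $m<3$, take any universe, other than de Sitter space itself, in
which $R$, $H$ and the derivatives of $H$ tend to de Sitter values in
both the past and the future. The two limits may differ. Every normalized
local entropy agrees with $S_m$ in these limits. By (\ref{prod}), the
total entropy ends up strictly smaller than it began, whichever such
entropy is used.

(b) For $m=3$ we have $T_3=H^3R^2/2\pi$ and $S_3=\pi/H^2=S_A$. The total
entropy is constant in every universe.

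(c) For $m>3$ the entropy $S_m$ is positive, and the total entropy
increases whenever the two horizons differ. For example,
$T_4=H^4R^3/2\pi$ goes with $S_4=\frac\pi3(R_E^2+2R_A^3/R_E)$.\\

We remark that $S_0=S_E-R\dot S_E$ has the form of the dynamical entropy
of Hollands, Wald and Zhang [19] with surface gravity $1/R$.

There is also a restriction that does not involve the form of the
temperature. Let $S(R,H)$ be admissible for any positive temperature
whatever. Since $\dot S_I\le0$ when $\dot H\le0$, we need $\dot S\ge0$
for all $\dot H\le0$. This means
\begin{equation}\label{mono}
(HR-1)\frac{\partial S}{\partial R}\ge0,\qquad
\frac{\partial S}{\partial H}\le0 .
\end{equation}
At fixed $H$, therefore, $S$ is least at $R=1/H$. So every normalized
admissible $S(R,H)$ satisfies $S\ge S_A$, and case (b) attains this bound.
By (\ref{mono}), an admissible function of the area alone would be
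constant, and a constant violates (\ref{gsl}) when $\dot H<0$. Hence no
function of the area alone is admissible at any positive temperature.\\

$\bullet$ {\bf The GSL without phantom energy:}\\

Cycles require $w<-1$ at some time. We now allow only universes with
$w\ge-1$, so that $u\ge1$. Let $T=g(u)/(2\pi R)$ with $g$ positive and
$C^1$. This is the general temperature that can be formed from $R_E$ and
$R_A$ without a further length scale. Put
\begin{equation}
\Gamma(u)=\int_1^u\frac{dv}{g(v)},\qquad
S_g=\pi R^2[1-2\Gamma(u)],\qquad
\Psi(u)=1-2\Gamma(u)-\frac{u}{g(u)} .
\end{equation}
Then $S_g$ is normalized, $\partial S_g/\partial H=-R^2/T$ and
$\partial S_g/\partial R=2\pi R\Psi$. So
\begin{equation}\label{nec}
d(S_g+S_I)=\pi\,\Psi(u)\,d(R^2).
\end{equation}
Since $R$ does not decrease, $S_g$ obeys the GSL if $\Psi\ge0$ on
$[1,\infty)$.

Otherwise, by continuity, $\Psi(u_0)<0$ for some $u_0>1$. For $L>1$ and
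$\eta>0$, choose a smooth function $u(N)$ with $1\le u\le u_0$ as
follows. For $N\le-1$, $u-1=(u_0-1)e^N$. On $[-1,1]$ the slope of
$\ln(u-1)$ lies between $0$ and $1$. On $[1,L]$, $u=u_0$. On
$[L,L+\eta]$, $u$ decreases to $1$, and afterwards $u=1$. Define $R$ and
$H$ by
\[
(\ln R)'=1-\frac1u,\qquad R|_{N=1}=1,\qquad H=\frac uR .
\]
Then $(R/a)'=-1/(aH)$ and $R/a\to0$, so $R$ is the radius of the event
horizon. Moreover $\epsilon=(u-1-u')/u\ge0$, so $w\ge-1$. The Hubble
parameter is constant for $N\le-1$ and for $N\ge L+\eta$, and $u\to1$ at
both ends. Thus every normalized local entropy $S$ has the same limits as
$S_g$. Let $M=\max_{[1,u_0]}|\Psi|$ and $R_L=e^{(1-1/u_0)(L-1)}$.
Integrating (\ref{nec}), we find
\begin{equation}
\frac1\pi\Delta(S+S_I)\le
M+\Psi(u_0)(R_L^2-1)+MR_L^2(e^{2\eta}-1).
\end{equation}
This is negative if we first take $\eta$ small and then $L$ large. Hence
we have:\\

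{\bf Theorem 2.} {\it For $T=g(u)/(2\pi R)$, a normalized local entropy
obeying the GSL in all universes with $w\ge-1$ exists if and only if
$\Psi(u)\ge0$ for all $u\ge1$. In that case $S_g$ is such an entropy.}\\

For $T=bT_m$ with $b>0$ we have $b\Psi=b-2\Gamma_m-u^{1-m}$. If $m\le1$,
this tends to $-\infty$ as $u\to\infty$. If $m>1$, it is an affine
function of $u^{1-m}\in(0,1]$, so it suffices to check the two ends. The
condition is therefore
\begin{equation}
b\ge1\qquad\text{and}\qquad b(m-1)\ge2 .
\end{equation}
For $b=1$ this is again $m\ge3$. No constant multiple of the Hawking or
Gibbons--Hawking temperature satisfies it.\\

$\bullet$ {\bf Temperatures containing derivatives of $H$:}\\

Now let $T=g/(2\pi R)$, where
$g(R,u,\epsilon,\epsilon',\dots,\epsilon^{(q)})$ is $C^2$ and equals $1$
in every de Sitter space. Here $\epsilon^{(j)}=d^j\epsilon/dN^j$. Put
$\delta=u-1$. At the de Sitter space of radius $R_0$, let
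$\alpha=\partial g/\partial u$ and
$\beta_j=\partial g/\partial\epsilon^{(j)}$, and define
\begin{equation}
\Pi(\omega)=\alpha-3+(1+\omega^2)\sum_{2j\le q}(-1)^j\beta_{2j}\,\omega^{2j}.
\end{equation}
For $S_0=\pi R^2(1-2\delta)$, eqs.~(\ref{kin}) and (\ref{gibbs}) give the
exact relation
\begin{equation}\label{der}
\dot S_0+\dot S_I=2\pi R\left[\epsilon u^2\left(1-\frac1g\right)
-3\delta^2\right].
\end{equation}
In (\ref{real}) take $R=R_0(1+\lambda\sin\theta)$, where
$\theta=\omega t/R_0$, $\omega>0$ and $\lambda$ is small. Then
\[
\delta=\lambda\omega\cos\theta,\qquad
\epsilon=\lambda\omega(\cos\theta+\omega\sin\theta)+O(\lambda^2),\qquad
1-\frac1g=\alpha\delta+\sum_j\beta_j\epsilon^{(j)}+O(\lambda^2),
\]
and $d/dN=\omega\,d/d\theta$ to leading order. Up to $O(\lambda^3)$, the
averages over one period are
\[
\langle\delta^2\rangle=\langle\epsilon\delta\rangle
=\tfrac12\lambda^2\omega^2,\qquad
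\langle\epsilon\,\epsilon^{(j)}\rangle
=\tfrac12\lambda^2\omega^2(1+\omega^2)\,{\rm Re}\,(i\omega)^j .
\]
Every local entropy $S$ is periodic in this universe, and so is $S_0$.
Hence
\begin{equation}\label{avg}
\langle\dot S+\dot S_I\rangle=\langle\dot S_0+\dot S_I\rangle
=\pi R_0\lambda^2\omega^2\,\Pi(\omega)+O(\lambda^3).
\end{equation}

In the other direction, let $g=g(u,\epsilon)$ and take
\begin{equation}\label{Sloc}
S=\pi R^2\,[1-2\delta+(\alpha+2\beta_0)\delta^2].
\end{equation}
We have $d(\pi R^2\delta^2)/dt
=2\pi R[\delta^3+u\delta(\delta-\epsilon u)]$. Adding $\alpha+2\beta_0$
times this to (\ref{der}) gives
\begin{equation}\label{quad}
\frac{\dot S+\dot S_I}{2\pi R}=(\alpha+\beta_0-3)\delta^2
+\beta_0(\delta-\epsilon)^2+O\big((|\delta|+|\epsilon|)^3\big).
\end{equation}
Eqs.~(\ref{avg}) and (\ref{quad}) prove the following.\\

{\bf Theorem 3.} {\it If $\Pi(\omega)<0$ for some real $\omega$, there
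are periodic universes arbitrarily close to de Sitter space in which the
GSL fails for every local entropy. For $g=g(u,\epsilon)$ this happens
unless $\beta_0\ge0$ and $\alpha+\beta_0\ge3$. If both of these
inequalities are strict, the entropy (\ref{Sloc}) obeys the GSL whenever
$|u-1|+|\epsilon|$ is sufficiently small.}\\

Hayward's surface gravity [20] gives the temperature
$\frac{H}{2\pi}|1-\epsilon/2|$ on the apparent horizon and
$\frac{H^2R}{2\pi}|1-\epsilon/2|$ on the event horizon. These have
$(\alpha,\beta_0)=(1,-\frac12)$ and $(2,-\frac12)$, so neither admits an
admissible local entropy.\\

$\bullet$ {\bf The first law together with the GSL:}\\

Fix one universe, and let $T>0$ and $S$ be arbitrary functions of time
satisfying (\ref{first}). Adding (\ref{gibbs}) gives the known relation
[12, 14]
\begin{equation}
T(\dot S+\dot S_I)=u^2\epsilon\,\delta .
\end{equation}
So the GSL holds if and only if $\epsilon\delta\ge0$ at all times. By the
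remark after (\ref{kin}), this is true if $\epsilon$ never changes sign.

Conversely, suppose that $\epsilon\delta\ge0$ at all times. By
(\ref{kin}),
\begin{equation}
\left(\delta^2e^{-2N}\right)'=-2u\,\epsilon\delta\,e^{-2N}\le0 .
\end{equation}
If $\delta$ vanishes once, it therefore vanishes from then on, and by
(\ref{kin}) so does $\epsilon$. Before that time, or at all times if
there is no such time, $\delta$ has a fixed sign and $\epsilon$ cannot
have the opposite sign. So $\epsilon$ never changes sign.

Next suppose that a temperature $T(R,H)$ and a local entropy satisfy
(\ref{first}) in every universe. Varying the highest derivative as before
gives $S=S(R,H)$. Varying $\dot H$ then gives
$\partial S/\partial H=-HR^3/T$ and $(HR-1)\,\partial S/\partial R=0$.
Hence $S$ depends on $H$ alone. If it is normalized, then $S=S_A$ and
$T=T_4$. This pair does satisfy (\ref{first}) identically. Thus:\\

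{\bf Theorem 4.} {\it In a given universe, some positive temperature and
some entropy satisfy both laws on the event horizon at all times if and
only if $1+w$ does not take both signs. In that case the pair
$T=H^4R_E^3/2\pi$, $S=\pi/H^2$ satisfies both. It is the only pair of a
temperature $T(R,H)$ and a normalized local entropy that satisfies the
first law in every universe.}\\

The temperature of [14--16] equals $\epsilon u^3/(2\pi R\delta)$. The
proof shows that it is negative during some interval in every universe
that crosses the phantom divide. Theorem 4 says that no other
prescription for the two laws avoids this defect.\\

$\bullet$ {\bf Other dimensions, other gravity theories and curvature:}\\

Let a flat universe with $n$ space dimensions contain a conserved fluid,
and let its Friedmann equation be $\rho=\rho(H)$, with $\rho(H)$ smooth
and $d\rho/dH>0$. Lovelock gravity with nonnegative couplings is an
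example [5]. If $\Omega_n$ is the volume of the unit ball, the Gibbs law
gives $T\dot S_I=-n\Omega_nR^{n-1}(\rho+p)$. Hence
\begin{equation}
\dot S_I=W\dot H,\qquad W=\frac{\Omega_nR^{n-1}}{HT}\frac{d\rho}{dH}.
\end{equation}
The proof of Theorem 1 used only this form of $\dot S_I$ and
eq.~(\ref{real}), so the theorem holds with this $W$. For $T_m$ we have
$\partial W/\partial R=(n-m)W/R$. The threshold is thus $m\ge n$ in all
these theories.

The admissible entropies also extend to Einstein gravity with $n=3$,
curvature $k=\pm1$ and $\rho>0$. Let $\chi$ be the comoving distance to
the horizon, so that $\dot\chi=-1/a$. Put $(R,C)=(a\sin\chi,\cos\chi)$
for $k=1$ and $(R,C)=(a\sinh\chi,\cosh\chi)$ for $k=-1$, and assume
$C>0$. With $h=1/R_A=(H^2+k/a^2)^{1/2}$ we have
\[
\dot R=HR-C,\qquad h^2R^2-1=(HR+C)\dot R,\qquad
4\pi(\rho+p)=-h\dot h/H .
\]
The proper volume still obeys $\dot V-3HV=-4\pi R^2$. At the temperature
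$(h/H)\,T(R,h)$ we therefore get $\dot S_I=W(R,h)\dot h$, and
$S_T(R,h)+S_I$ grows at the rate $\Phi(R,h)\dot R$. Since $\dot R$ has
the sign of $hR-1$, condition (\ref{crit}) again implies the GSL.\\

We now return to the three flat models of [7]. By (\ref{prod}), the pairs
$(T_m,S_m)$ with $m\ge3$ satisfy the GSL in each of them, at all
redshifts and for all parameters for which the event horizon exists. For
the pair $(T_0,S_E)$ used in [7], eqs.~(\ref{kin}) and (\ref{gibbs}) give
\begin{equation}\label{F}
\dot S_E+\dot S_I=2\pi RF,\qquad F=u-1-\epsilon u^2=uu'-(u-1)^2 .
\end{equation}
The first law for this pair is $u-1=\epsilon u^3$, and it implies
$F=(u-1)^2/u\ge0$. So both laws fail wherever $F<0$.\\

$\bullet$ {\bf Models 1 and 3:} $w=w_0+w_1\frac{z}{1+z}$ [21] and
$w=w_0+w_1\ln(1+z)$ [22].\\

These read $w=w_0+w_1(1-e^N)$ and $w=w_0-w_1N$. From (\ref{RE}),
\begin{equation}
u(N)=\int_0^\infty K(s)\,ds,\qquad
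K(s)=\exp\int_0^s[\epsilon(N+\sigma)-1]\,d\sigma .
\end{equation}
If $w_1<0$, then $\epsilon\to+\infty$ and there is no event horizon. If
$w_1=0$, the horizon exists for $w_0<-1/3$, and $u=1/(1-\epsilon)$ is
constant. Then $F<0$ unless $w_0=-1$. If $w_1>0$, then $\epsilon$
decreases strictly to $-\infty$, so the horizon exists and $K\to0$.
Hence $\int_0^\infty[1-\epsilon(N+s)]K\,ds=1$, and (\ref{kin}) gives
\begin{equation}
u'=\int_0^\infty[\epsilon(N+s)-\epsilon(N)]\,K(s)\,ds<0 .
\end{equation}
By (\ref{F}), $F<0$. Thus, apart from de Sitter space, {\it both laws fail
for $(T_0,S_E)$ at every redshift and for all parameters for which the
event horizon exists}. In particular, the late time validity reported in
[7] for Model 3 with $w_0=-0.5$, $w_1=1$ does not occur. The closed form
for $R_E$ used there does not satisfy $\dot R=HR-1$.

Theorem 4 decides whether some other pair can satisfy both laws when
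$w_1>0$. In Model 1 this is possible exactly when $w_0+w_1\le-1$. In
Model 3 it is never possible.\\

$\bullet$ {\bf Model 2:} $H^2=A_0+A_1x+A_2x^2$, where $x=1+z$ [23].\\

This is the expansion law used in [7], with a positive constant absorbed
into the $A_i$. We consider the range $0<x<x_1$ in which $H^2>0$. The
event horizon exists if $A_0>0$ or $A_0=0<A_1$. Regard $x$ as a function
of $\tau=R/a=\int_0^xdx/H$. Then
\[
x_\tau=H,\qquad x_{\tau\tau}=\tfrac12A_1+A_2x,\qquad R=\tau/x,\qquad
\dot H=-x\,x_{\tau\tau}.
\]
So $xF=\tau x_\tau-x-\tau^2x_{\tau\tau}$, which vanishes at $\tau=0$, and
\begin{equation}
\frac{d(xF)}{d\tau}=-\tau\left[\frac{A_1}{2}+A_2(x+\tau H)\right].
\end{equation}
The quantity $x+\tau H$ is positive and tends to zero as $\tau\to0$.
Therefore the GSL for $(T_0,S_E)$ fails at every redshift if
$A_1,A_2\ge0$ are not both zero, and it {\it holds at every redshift if
$A_1,A_2\le0$}. If $A_1A_2<0$, it holds at late times exactly when
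$A_1<0$. In particular it holds for $(A_0,A_1,A_2)=(0.4,-0.2,-0.1)$, where
[7] reports a violation.

The first law for this pair fails at late times unless $A_1=A_2=0$. For
$A_0=0$ this follows from $F<0$. For $A_0>0$, the ratio
$\epsilon u^3/(u-1)=u\,\tau^2x_{\tau\tau}/(\tau x_\tau-x)$ tends to $2$
if $A_1\ne0$, and to $3$ if $A_1=0\ne A_2$.

\section{\normalsize\bf{Discussions}}

We have studied the thermodynamical laws on the event horizon without
fixing the dark energy, the temperature or the entropy. A temperature
$T(R_E,H)$ is compatible with the GSL for all equations of state exactly
when (\ref{crit}) holds, and the entropy is then (\ref{ST}). The
Hawking, Gibbons--Hawking and modified Hawking temperatures all violate
this condition. At these temperatures the fluid loses entropy in a cycle
that returns the geometry to its initial state, so no local correction to
the area law can remove the failure found in [6, 7].

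The GSL can nevertheless be satisfied on the event horizon for every dark
energy model, phantom crossing included, at a finite positive
temperature. In the family (\ref{Tm}) this happens exactly for $m\ge3$.
The apparent horizon entropy appears in three ways. It is the least
normalized admissible entropy of the form $S(R_E,H)$, it is the entropy
at the threshold $m=3$, and it is the only normalized local entropy
allowed by the first law at a temperature $T(R_E,H)$. The two laws can be
imposed together exactly in those universes whose total equation of state
does not cross $w=-1$.

These results concern the Gibbs prescription (\ref{gibbs}), in which the
temperature of the fluid is assigned geometrically. We have not derived
the allowed temperatures from a microscopic theory. Matter with its own
temperature, and the entropy of quantum fields, are separate questions.
For temperatures containing derivatives of $H$, sufficiency has been
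shown only near de Sitter space and only when no derivative beyond
$\dot H$ occurs. The borderline cases of Theorem 3 remain open.\\

{\bf References:}\\
\\
$[1]$ A. G. Riess et al., {\it Astron. J.} {\bf 116} 1009 (1998);
S. Perlmutter et al., {\it Astrophys. J.} {\bf 517} 565 (1999).\\
$[2]$ E. J. Copeland, M. Sami and S. Tsujikawa, {\it Int. J. Mod. Phys. D}
{\bf 15} 1753 (2006); R. R. Caldwell, {\it Phys. Lett. B} {\bf 545} 23
(2002).\\
$[3]$ DESI Collaboration, arXiv:2503.14738.\\
$[4]$ J. D. Bekenstein, {\it Phys. Rev. D} {\bf 7} 2333 (1973);
S. W. Hawking, {\it Commun. Math. Phys.} {\bf 43} 199 (1975);
G. W. Gibbons and S. W. Hawking, {\it Phys. Rev. D} {\bf 15} 2738 (1977).\\
$[5]$ R. G. Cai and S. P. Kim, {\it JHEP} {\bf 02} 050 (2005).\\
$[6]$ B. Wang, Y. Gong and E. Abdalla, {\it Phys. Rev. D} {\bf 74} 083520
(2006); J. Zhou, B. Wang, Y. Gong and E. Abdalla, arXiv:0705.1264.\\
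$[7]$ S. Bhattacharya and U. Debnath, arXiv:1012.5531.\\
$[8]$ P. C. W. Davies, {\it Class. Quantum Grav.} {\bf 4} L225 (1987);
{\bf 5} 1349 (1988).\\
$[9]$ G. Izquierdo and D. Pav\'on, {\it Phys. Lett. B} {\bf 633} 420
(2006).\\
$[10]$ H. Mohseni Sadjadi, {\it Phys. Rev. D} {\bf 73} 063525 (2006).\\
$[11]$ K. Karami, S. Ghaffari and M. M. Soltanzadeh, arXiv:1101.3240.\\
$[12]$ N. Mazumder and S. Chakraborty, {\it Class. Quantum Grav.} {\bf 26}
195016 (2009); {\it Gen. Rel. Grav.} {\bf 42} 813 (2010).\\
$[13]$ S. Chakraborty, {\it Phys. Lett. B} {\bf 718} 276 (2012).\\
$[14]$ S. Chakraborty, arXiv:1211.7026.\\
$[15]$ F.-Q. Tu and Y.-X. Chen, arXiv:1503.03182.\\
$[16]$ X. Gong, J. Wang and C.-Y. Zhang, arXiv:2609.25763.\\
$[17]$ B. D. Coleman and W. Noll, {\it Arch. Ration. Mech. Anal.} {\bf 13}
167 (1963).\\
$[18]$ J. C. Willems, {\it Arch. Ration. Mech. Anal.} {\bf 45} 321 (1972);
{\bf 45} 352 (1972).\\
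$[19]$ S. Hollands, R. M. Wald and V. G. Zhang, {\it Phys. Rev. D}
{\bf 110} 024070 (2024).\\
$[20]$ S. A. Hayward, {\it Class. Quantum Grav.} {\bf 15} 3147 (1998).\\
$[21]$ M. Chevallier and D. Polarski, {\it Int. J. Mod. Phys. D} {\bf 10}
213 (2001); E. V. Linder, {\it Phys. Rev. Lett.} {\bf 90} 091301 (2003).\\
$[22]$ G. Efstathiou, {\it Mon. Not. R. Astron. Soc.} {\bf 310} 842
(1999).\\
$[23]$ U. Alam, V. Sahni, T. D. Saini and A. A. Starobinsky, {\it Mon.
Not. R. Astron. Soc.} {\bf 354} 275 (2004).

\end{document}
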